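\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{What Q-Learning Selects and When It Leads to Full Collusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-run play of independent Q-learners with softmax exploration in repeated games that include Cournot, Bertrand, and logit oligopolies. The learners do not know the game, and their learning rates, recall lengths, and initial tables are arbitrary. We assume two frictions, each of which may be arbitrarily small: actions are occasionally sticky, and memory, if there is any, is noisy. Our main cases are duopolies, symmetric oligopolies, and markets in which each firm can eliminate its rivals' profits. In all of them, as the temperature vanishes, patient learners select action profiles that maximize the smallest gain over the players' security levels. Under slow cooling, the frequency of these profiles converges to one almost surely. Any number of symmetric firms therefore earn the profit of the best symmetric cartel, from every initial condition. In Bertrand competition with a price grid that starts at marginal cost, this holds for every discount factor, including zero.
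\end{abstract}

\section{Introduction}

We ask which outcome independent Q-learners select in an oligopoly. Simulations show that they often settle on supracompetitive prices \cite{WK2008,Calvano,Klein}, and this evidence drives much of the concern about algorithmic collusion. Wang and Wu \cite{WangWu} recently explained collusion as a selection effect. Their players test beliefs and explore less when their values are high, and this leads to equilibria that maximize the lowest value. That rule is built for selection, and it requires a model of the game and synchronized epochs. We prove that ordinary Q-learning obeys a max--min criterion as well, and that it leads to full collusion among any number of symmetric firms.

Each player runs tabular Q-learning \cite{Watkins} with a constant learning rate and softmax (Boltzmann) exploration, observing only their own reward and memory state. Memory may be absent, public, or private. The environment has two frictions. With some positive probability a player's action stays unchanged for another period, and the memory state is subject to some noise. The selection criterion does not depend on the size of either friction.

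We consider games in which rivals' actions can be ranked by how much they hurt a player. As the temperature vanishes, play concentrates on profiles that maximize the minimum discounted gain over the security levels, up to an explicit error (Theorem~\ref{thm:main}). The error does not depend on learning rates, memory, or initial tables. For patient players it disappears in two-player games, in symmetric games, and in games where each player can hold the others to their security levels. The outcome is then Kalai's proportional bargaining solution \cite{Kalai} over pure profiles, with temperatures as bargaining weights (Theorem~\ref{thm:bargaining}).

The mechanism starts with a price war, which brings every entry of every table down to the security level. If the players next hit a profile that benefits all of them, only the entries of the actions in use rise. Softmax then tries the other actions at a rate that is exponentially small in the player's gain. The profile survives until the player with the smallest gain experiments, so max--min profiles are the most durable.

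The difficulty is to show that other configurations of the tables lead to price wars often enough. The tables range over a continuum, and with three or more firms one firm may be unable to start a war. We use a counting argument. An entry cannot rise forever, so it must receive low targets about as often as it is tried at a low value. This traces low values back to aggressive play by rivals, and retaliation then spreads that play to all firms.

In oligopoly, the selected profiles are collusive (Theorem~\ref{thm:collusion}). Patient symmetric firms in Cournot, Bertrand, or logit competition each earn at least the best symmetric profit on the grid. This is an equal share of the monopoly profit whenever a symmetric profile maximizes joint profit. In two standard markets no patience is needed.

\emph{Related literature.} The closest results concern the prisoner's dilemma without memory. Waltman and Kaymak \cite{WK2007,WK2008} and Dolgopolov \cite{Dolgopolov} show that softmax exploration can make cooperation stochastically stable in that game. The observation that depressed Q-values protect cooperation under softmax is theirs. Xu and Zhao \cite{XuZhao} prove that uniform exploration selects the competitive outcome in memoryless Bertrand-style duopolies. They note that softmax should favor collusion, and set it aside as much harder with more than two actions.

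For the prisoner's dilemma with one-period memory, Liu, Xu, and Zhao \cite{LiuXuZhao} give conditions under which cooperation has positive limiting frequency, and Bertrand et al.\ \cite{Bertrand} prove cooperation for a shared, optimistically initialized table. Other work uses continuous-time approximations \cite{Banchio} or shows that many outcomes can be learned from suitable initial conditions \cite{Askenazi,Cartea}. None of these results gives collusion from all initial tables with more than two actions or more than two firms.

Efficient outcomes are also selected by aspiration learning \cite{Karandikar} and by rules whose experimentation is designed to depend on payoffs \cite{Pradelski,MYP,Jindani}. The persistence of pessimistic estimates for untried actions is known as the hot stove effect \cite{Denrell}. Sticky actions are standard in models of pricing \cite{Calvo} and in reinforcement-learning benchmarks \cite{Machado}. Our comparison of entry and exit rates follows the theory of stochastic stability \cite{Young,Ellison}, although we use no resistance trees and do not discretize the tables.

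\emph{Relationship with Wang and Wu \cite{WangWu}.} We take from that paper the view of collusion as max--min selection, and its collusion index. There the criterion is governed by transformations that the designer chooses. Here the transformations arise from Q-learning itself. This answers, for the repeated games below, their question of whether a decentralized rule can preserve max--min selection. The collusion result also needs neither long recall nor accurate monitoring, and the index can equal one exactly. Neither paper contains the other. Their theorem allows payoff-relevant states and selects approximate equilibria. Ours concerns the profiles played and the profits earned, and the learned policies need not be best responses.

\section{Model}\label{sec:model}

A set $I$ of $n\ge2$ players repeats a stage game with finite action sets $A_i$, joint action set $A=\prod_iA_i$, and payoffs $u_i:A\to\mathbb R$, not all constant. In period $t$, player $i$ receives the reward $u_i(a^t)+\zeta_i^t$. The shock vector $\zeta^t$ is bounded and nonnegative. Its law may depend on $a^t$ and has $0$ in its support. The case $\zeta^t=0$ gives deterministic payoffs. Independent bounded additive noise is covered by shifting each $u_i$ by a constant. Under a common demand shock, $u_i$ is the profit at the lowest demand.

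Memory is a state $s^t$ in a finite set $S$, with $s^{t+1}\sim P(\cdot\mid s^t,a^t)$. Player $i$ observes a function $s_i^t$ of $s^t$, whose range is $S_i$. For example, $s_i^t$ may list the last $L_i$ signals that player $i$ received about past play. The case $|S|=1$ describes learners without memory. Given $(s^t,a^t)$, the shock and the next state are independent of each other and of the past.

Player $i$'s \emph{security level} is
\[
d_i:=\max_{a_i\in A_i}\ \min_{a_{-i}\in A_{-i}}u_i(a_i,a_{-i}).
\]

\begin{definition}[Proportional solution]
For positive weights $\theta=(\theta_i)_{i\in I}$, the proportional solution is
\[
\mathcal K(\theta):=\operatorname*{arg\,max}_{a\in A}\ \min_{i\in I}\frac{u_i(a)-d_i}{\theta_i}.
\]
\end{definition}

No profile strictly improves every player's payoff over a profile in $\mathcal K(\theta)$. Equal weights give the egalitarian solution.

\section{Learning Dynamics and Stochastically Stable Set}

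This section describes the algorithm and identifies the profiles that it plays in the long run.

\subsection{Learning Dynamics}

Player $i$ has a learning rate $\alpha_i\in(0,1]$, a discount factor $\delta_i\in[0,1)$, a stickiness $\lambda_i\in(0,1)$, and a table $Q_i^t:S_i\times A_i\to\mathbb R$. The player's temperature is $\theta_i\tau_t$, where $\theta_i>0$ is fixed and $\tau_t>0$ is a deterministic common scale. A \emph{configuration} consists of the tables, the state, and the previous action profile. The initial configuration is arbitrary. Each period has three steps.

\textbf{Step 1 (Play).} With probability $\lambda_i$, player $i$'s previous action remains in force. Otherwise the player draws $a_i^t$ with probability proportional to $\exp\{Q_i^t(s_i^t,a_i^t)/(\theta_i\tau_t)\}$. These draws are independent across players.

\textbf{Step 2 (Observe).} Player $i$ observes their reward and their next state $s_i^{t+1}$.

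\textbf{Step 3 (Update).} Player $i$ changes only the entry of the action in force:
\[
Q_i^{t+1}(s_i^t,a_i^t)=(1-\alpha_i)Q_i^t(s_i^t,a_i^t)+\alpha_i\Bigl[u_i(a^t)+\zeta_i^t+\delta_i\max_{a_i\in A_i}Q_i^t(s_i^{t+1},a_i)\Bigr].
\]

The following two assumptions are maintained throughout.

\begin{assumption}[Noisy memory]\label{as:memory}
There is a strongly connected directed graph on $S$ such that $P(s'\mid s,a)>0$ for every edge $(s,s')$ and every $a\in A$.
\end{assumption}

Assumption~\ref{as:memory} holds without memory. It holds for any recall lengths when the public or private signals have full joint support, however accurate they are. It also holds when past actions are recorded exactly, provided that the record is replaced by a uniformly random one with some positive probability.

\begin{assumption}[Ordered externalities]\label{as:order}
\textup{(i)} For every $i$ and all $x,x'\in A_{-i}$, either $u_i(\cdot,x)\le u_i(\cdot,x')$ or $u_i(\cdot,x')\le u_i(\cdot,x)$ as functions on $A_i$.
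\textup{(ii)} Every player $j$ has an action $m_j$ such that $u_i(m_j,a_{-j})\le u_i(a)$ for all $i\ne j$ and $a\in A$.
\end{assumption}

The action $m_j$ is player $j$'s most aggressive action, such as the lowest price or the largest output. In a symmetric game we take all $m_j$ equal. Part (ii) implies $\max_{a_i}u_i(a_i,m_{-i})=d_i$. We say that the game has \emph{vetoes} if $u_i(m_j,a_{-j})\le d_i$ for all $i\neq j$ and $a\in A$. In particular, every two-player game satisfying Assumption~\ref{as:order} has vetoes.

Define the transformed payoffs, their max--min value, and the best-response values by
\[
f_i(a):=\frac{u_i(a)-d_i}{\theta_i(1-\delta_i)},\qquad
g:=\max_{a\in A}\min_{i\in I}f_i(a),\qquad
B_i(a_{-i}):=\max_{a_i\in A_i}f_i(a_i,a_{-i}).
\]
Since each player can secure $d_i$, we have $g\ge0$ and $B_i\ge0$. Moreover, $B_i(m_{-i})=0$. The \emph{retaliation gap} is
\[
\Delta:=\max_{i\ne j}\ \max_{a\in A}\ \bigl[B_j(m_i,a_{-ij})-B_i(a_{-i})\bigr]^+ .
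\]
It is zero when a player who is held to some level can, by playing aggressively, hold every rival to that level.

\begin{lemma}\label{lem:gap}
We have $\Delta=0$ if the game has vetoes, or if it is symmetric and $\theta_i(1-\delta_i)$ is the same for all players.
\end{lemma}

\begin{proof}
With vetoes, $B_j(m_i,a_{-ij})\le0\le B_i(a_{-i})$. In the symmetric case, $B_j(m_i,a_{-ij})=B_i(m_j,a_{-ij})$, which is at most $B_i(a_{-i})$ by Assumption~\ref{as:order}(ii).
\end{proof}

Our error term is
\begin{equation}\label{eq:K}
K:=\begin{cases}3nD&\text{if the game has vetoes,}\\ 7n^2|A|R&\text{otherwise,}\end{cases}
\end{equation}
where
\[
D:=\max_i\frac{d_i-\min_au_i(a)}{\theta_i},\qquad
R:=\max\Bigl\{\Delta,\ 2\max_i\frac{\max_au_i(a)-\min_au_i(a)}{\theta_i}\Bigr\}.
\]
In games without vetoes we assume $\delta_i\ge1/2$ for all $i$.

\subsection{Stochastically Stable Set Characterization}

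\begin{definition}
A profile $a\in A$ is \emph{stochastically stable} if, for some initial configuration and constant temperature scale $\tau_t=\tau$,
\[
\limsup_{\tau\to0}\ \mathbb E\Bigl[\limsup_{T\to\infty}\frac1T\,\bigl|\{t<T:a^t=a\}\bigr|\Bigr]>0 .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $A^*:=\{a\in A:\min_if_i(a)\ge g-K\}$. The following statements hold for every initial configuration.

\textup{(i) Constant temperature.} There is $\kappa>0$ such that, for all sufficiently small $\tau$, almost surely
\[
\limsup_{T\to\infty}\frac1T\,\bigl|\{t<T:a^t\notin A^*\}\bigr|\le e^{-\kappa/\tau}.
\]
In particular, every stochastically stable profile belongs to $A^*$.

\textup{(ii) Slow cooling.} Suppose that $\tau_t$ decreases to zero, $\tau_t\log t\to\infty$, and $\tau_{2t}/\tau_t\to1$. Then almost surely
\[
\lim_{T\to\infty}\frac1T\,\bigl|\{t<T:a^t\in A^*\}\bigr|=1 .
\]
\end{theorem}

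The proof is in Appendix~\ref{app:main}. The set $A^*$ does not depend on the learning rates, the stickiness, or the memory process. The schedule $\tau_t=1/\sqrt{\log(t+2)}$ works in every game. With a common discount factor $\delta$, the transformed payoffs scale as $1/(1-\delta)$, whereas $K$ stays constant when $\Delta=0$. The error is therefore negligible for patient players.

The proof compares how often events occur on an exponential scale. A \emph{sequence of runs} consists of copies of the process, indexed by $k$, with uniformly bounded initial tables. Run $k$ lasts $T_k$ periods, and its temperature scale is $\bar\tau_k(1+o(1))$ uniformly over these periods, where
\[
\bar\tau_k\to0,\qquad \bar\tau_k\log T_k\to\infty .
\]
For a random set $E$ of periods, defined in each run, its \emph{exponent} is
\[
W(E):=\lim_k\ -\bar\tau_k\log\frac{\mathbb E|E|}{T_k}\in[0,\infty].
\]
Limits are taken along a fixed non-principal ultrafilter, so that they exist for all $E$ at once. We write $W(a)$ for the exponent of the periods in which $a$ is played.

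Normalize the tables by
\[
\bar Q_i^t:=\frac{1}{\theta_i}\Bigl(Q_i^t-\frac{d_i}{1-\delta_i}\Bigr),\qquad
\bar V_i^t(s_i):=\max_{a_i}\bar Q_i^t(s_i,a_i),\qquad v_i^t:=\bar V_i^t(s_i^t).
\]
We call $v_i^t$ player $i$'s \emph{current value}, and write $L(\ell):=\{t:\min_iv_i^t\le\ell\}$. Theorem~\ref{thm:main} rests on two facts, valid for every sequence of runs. The first says that low values are rare.

\begin{proposition}\label{prop:low}
For every $\ell\in\mathbb R$, $W(L(\ell))\ge g-K-\ell$.
\end{proposition}

The second says that if a profile is played often, then each player's value often falls to the payoff of that profile.

\begin{proposition}\label{prop:play}
If $W(a)=0$, then $W(\{t:v_i^t\le f_i(a)+\epsilon\})=0$ for every $i\in I$ and $\epsilon>0$.
\end{proposition}

The propositions are proved in Appendices~\ref{app:low} and~\ref{app:play}.

\section{Bargaining Selection and Algorithmic Collusion}

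In this section the players share a discount factor $\delta$. Their learning rates, stickiness, and memories may still differ. We say that learning \emph{selects} a set of profiles if both conclusions of Theorem~\ref{thm:main} hold with that set in place of $A^*$.

\subsection{Temperatures as Bargaining Weights}

\begin{theorem}\label{thm:bargaining}
\textup{(i) Exact selection.} Suppose that the game has two players, or has vetoes, or is symmetric with equal weights $\theta_i$. There is $\bar\delta<1$, depending only on the stage game and $\theta$, such that learning selects $\mathcal K(\theta)$ for every $\delta>\bar\delta$.

\textup{(ii) Every efficient division.} Suppose that the game has vetoes. Let $a$ be Pareto efficient in $A$ with $u_i(a)>d_i$ for all $i$, and set $\theta_i=u_i(a)-d_i$. Then sufficiently patient learners select the profiles with payoff vector $u(a)$.
\end{theorem}

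\begin{proof}
\emph{Part (i).} By Lemma~\ref{lem:gap}, $\Delta=0$, so $K$ does not depend on $\delta$. There is nothing to prove if $\mathcal K(\theta)=A$. Otherwise let $\chi>0$ be the difference between the two largest distinct values of $\min_i(u_i(a)-d_i)/\theta_i$. Every $a\notin\mathcal K(\theta)$ satisfies $\min_if_i(a)\le g-\chi/(1-\delta)$. Hence $A^*=\mathcal K(\theta)$ once $\delta\ge1/2$ and $(1-\delta)K<\chi$.

\emph{Part (ii).} The objective defining $\mathcal K(\theta)$ equals one at $a$. Every $a'\in\mathcal K(\theta)$ therefore satisfies $u(a')\ge u(a)$, and efficiency gives $u(a')=u(a)$.
\end{proof}

When $\mathcal K(\theta)$ is a singleton, its element is the unique stochastically stable profile. A player with a higher temperature needs a larger gain to stop experimenting, and so carries more weight.

\subsection{Algorithmic Collusion in Oligopoly}

We consider three markets, each with $n\ge2$ firms and an arbitrary finite grid of actions.

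\emph{Cournot.} Firm $i$ chooses an output $q_i\ge0$ and earns $q_i\,p(\sum_jq_j)-c_i(q_i)$, where $p\ge0$ is nonincreasing. Rivals' profiles are ordered by total output, and $m_j$ is the largest output.

\emph{Logit.} Firm $i$ chooses a price $p_i\ge c_i$ and earns
\[
(p_i-c_i)\,\frac{e^{(\nu_i-p_i)/\mu}}{e^{\nu_0/\mu}+\sum_je^{(\nu_j-p_j)/\mu}},
\]
with $\mu>0$, as in \cite{Calvano}. Rivals' profiles are ordered by $\sum_{j\ne i}e^{(\nu_j-p_j)/\mu}$, and $m_j$ is the lowest price.

\emph{Bertrand.} Firms choose prices at or above a common marginal cost, and the cheapest firms split demand equally. Rivals' profiles are ordered by their lowest price and then by how many rivals charge it. Again $m_j$ is the lowest price.

Thus Assumption~\ref{as:order} holds in all three markets. Let $u^N$ be the lowest profit of a firm at a fixed Nash equilibrium of the stage game, let $u^C:=\frac1n\max_a\sum_iu_i(a)$, and suppose $u^C>u^N$.

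\begin{definition}[Collusion index \cite{WangWu}]
The collusion index of a profile $a$ is
\[
\Gamma(a):=\frac{\min_iu_i(a)-u^N}{u^C-u^N}.
\]
\end{definition}

\begin{theorem}\label{thm:collusion}
Let $\theta_i=1$ for every firm.

\textup{(i) Inevitable collusion with asymmetric costs.} Consider Cournot competition with $c_i\ge0$ and $c_i(0)=0$. Suppose that each firm can produce zero and can also drive the price to zero. There is $\bar\delta<1$ such that, for $\delta>\bar\delta$, learning selects the profiles that maximize $\Gamma$. Their index is positive whenever some profile gives every firm more than its Nash profit.

\textup{(ii) Full collusion with symmetric firms.} Consider any of the three markets with identical firms. There is $\bar\delta<1$ such that, for $\delta>\bar\delta$, learning selects the profiles that maximize $\Gamma$. At these profiles every firm earns at least $\max_{x\in A_i}u_i(x,\ldots,x)$. If a symmetric profile maximizes joint profit, then every firm earns exactly $u^C$ and $\Gamma=1$.

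\textup{(iii) Full collusion without patience.} The conclusions of \textup{(ii)} hold for every $\delta\in[0,1)$ in symmetric Bertrand competition whose lowest price is marginal cost, and in symmetric Cournot competition with zero costs in which each firm can drive the price to zero.
\end{theorem}

The thresholds $\bar\delta$ depend only on the market. Part (ii) covers the logit demand and price grid of \cite{Calvano} with any number of firms. Shortening the firms' recall, making their signals noisier, or initializing their tables competitively does not change the conclusion. Part (iii) includes myopic firms without memory, which cannot sustain high prices by threats.

\begin{proof}
\emph{Part (i).} If one firm produces its largest output, the price is zero and no rival earns more than zero. Producing nothing secures zero. Hence $d_i=0$ and the game has vetoes, so Theorem~\ref{thm:bargaining} selects the maximizers of $\min_iu_i$. A profile that improves on every Nash profit has $\min_iu_i>u^N$.

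\emph{Part (ii).} All $d_i$ are equal, so Theorem~\ref{thm:bargaining} again selects the maximizers of $\min_iu_i$. Each maximizer gives every firm at least the profit of any symmetric profile. If a symmetric profile gives $u^C$, then each firm earns at least $u^C$, while total profit is at most $nu^C$.

\emph{Part (iii).} Both markets have vetoes, nonnegative profits, and $d_i=0$. Thus $D=0$ and $K=0$ in \eqref{eq:K}. For every $\delta$, the set $A^*$ then consists of the maximizers of $\min_iu_i$.
\end{proof}

\section{Conclusion}

Softmax Q-learning acts as a bargaining procedure. In the main oligopoly models it selects the profiles that maximize the smallest weighted gain over the security levels, and symmetric firms reach full collusion from every initial condition. No knowledge of the market or coordination between the algorithms is required.

The results are asymptotic. The proofs use long runs of sticky actions, the time scales are exponential in the inverse temperature, and the constant $K$ is not optimized. They therefore do not predict the outcome under fast cooling, and simulations usually find only partial collusion \cite{WK2008}. The theorems also leave out $\lambda_i=0$ and exactly noiseless memory. Selection in these two boundary cases remains open.

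\appendix

\section{Proof of Proposition~\ref{prop:low}}\label{app:low}

\paragraph{Preliminaries.}
Fix a sequence of runs. All constants below are independent of $k$. In normalized units, the entry in use moves a fraction $\alpha_i$ of the way to the \emph{target}
\begin{equation}\label{eq:target}
Y_i^t:=(1-\delta_i)f_i(a^t)+\xi_i^t+\delta_i\bar V_i^t(s_i^{t+1}),\qquad \xi_i^t:=\zeta_i^t/\theta_i\ge0 .
\end{equation}
Because $\delta_i<1$, all entries stay in a fixed interval $[-M,M]$. The \emph{$r$-entries} of player $i$ are the numbers $\bar Q_i(s_i,r)$, $s_i\in S_i$. The \emph{gap} of an action $r$ is $v_i^t-\bar Q_i^t(s_i^t,r)$, and an action is \emph{greedy} if its gap is zero. A player \emph{holds} when repeating the previous action and \emph{switches} otherwise.

We use three rules for exponents.

\medskip\noindent\emph{Counting.} We have $W(E\cup E')=\min\{W(E),W(E')\}$. If $|E|\le C(|E'|+1)$ on every path for a constant $C$, then $W(E')\le W(E)$, because $\bar\tau_k\log T_k\to\infty$. In particular, shifting a set by one period does not change its exponent.

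\medskip\noindent\emph{Switching.} The periods in which some player switches to an action with gap at least $\gamma$ have exponent at least $\gamma$. Indeed, such a switch has conditional probability at most $\sum_i|A_i|e^{-\gamma/\tau_t}$.

\medskip\noindent\emph{Plans.} A \emph{plan} describes a continuation of play for a bounded number of periods. As a function of the history, it prescribes the actions and a state transition along the graph of Assumption~\ref{as:memory}. It also requires all $\xi_i^t$ to be at most a fixed positive number, which we take as small as needed. Its \emph{cost} is the sum of the gaps of the prescribed switches, so holding and greedy play are free.

Player $i$ holds with probability at least $\lambda_i$, and plays a given action with gap $\gamma$ with probability at least $(1-\lambda_i)e^{-\gamma/\tau_t}/|A_i|$. The prescribed transitions and shocks have probability bounded below. Hence the process follows a plan of cost at most $c$ with probability at least $\exp\{-(c+o(1))/\bar\tau_k\}$.

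Now let $E$ be a set such that membership of $t$ is known at the start of period $t$, and attach such a plan to each $t\in E$. The periods of $E$ from which the plan is followed have exponent at most $W(E)+c$. If following the plan always produces a period of $E'$, the counting rule gives
\begin{equation}\label{eq:plan}
W(E')\le W(E)+c .
\end{equation}

A \emph{sweep} is a walk of bounded length in the graph of Assumption~\ref{as:memory} during which every state is visited. The next lemma describes what repeated sweeps achieve.

\begin{lemma}\label{lem:sweep}
Fix a player $i$, $\epsilon>0$, and numbers $b\le b'$, and suppose that $\xi_i^t\le(1-\delta_i)\epsilon/2$ throughout. The following hold after a bounded number of sweeps.
\begin{enumerate}
\item[\textup{(a)}] If $i$ always plays greedily and $f_i(a^t)\le b$, then all entries of $i$ are at most $b+\epsilon$.
\item[\textup{(b)}] If $i$ always plays $r$ and $f_i(a^t)\ge b$, then all $r$-entries are at least $b-\epsilon$.
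\item[\textup{(c)}] If $i$ always plays $r$, $f_i(a^t)\le b$, and the entries of the other actions are at most $b'$, then all $r$-entries are at most $(1-\delta_i)b+\delta_ib'+\epsilon$.
\end{enumerate}
The conclusion of \textup{(a)} is preserved by any further period with $f_i(a^t)\le b$ and the same bound on $\xi_i^t$. The conclusion of \textup{(b)} is preserved, whatever the shock, by any period in which $i$ does not play $r$ or $f_i(a^t)\ge b$.
\end{lemma}

\begin{proof}
Let $\rho:=1-\alpha_i(1-\delta_i)<1$.

(a) Let $e\ge0$ be the largest excess of an entry over $b+\epsilon/2$. From then on, every target is at most $b+\epsilon/2+\delta_ie$. An entry that is updated thus has excess at most $\rho e$ and keeps this bound. While a state has an entry with larger excess, its greedy entry is such an entry. So $|A_i|$ sweeps reduce $e$ to at most $\rho e$.

(b) Let $e\ge0$ be the largest shortfall of an $r$-entry below $b$. Then $\bar V_i\ge b-e$, so every target is at least $b-\delta_ie$. One sweep reduces $e$ to at most $\rho e$.

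(c) Let $z:=(1-\delta_i)b+\delta_ib'+\epsilon/2$, and let $e\ge0$ be the largest excess of an $r$-entry over $z$. Since $z\le b'+\epsilon/2$, we have $\bar V_i\le b'+\epsilon/2+e$. Every target is therefore at most $z+\delta_ie$, and one sweep reduces $e$ to at most $\rho e$.

In the two preservation statements, \eqref{eq:target} shows that the relevant target satisfies the same bound as the entries.
\end{proof}

\begin{lemma}\label{lem:floor}
For every $\epsilon>0$ there is an absorbing set of configurations on which $\bar V_i\ge-\epsilon$ and $\bar Q_i\ge-D-\epsilon$ for all $i$, and the periods spent outside it have infinite exponent. In particular, $W(L(\ell))=\infty$ for $\ell<0$.
\end{lemma}

\begin{proof}
Fix $i$ and an action $r$ with $f_i(r,\cdot)\ge0$. Let $Z_i$ be the set on which the $r$-entries are at least $-\epsilon/2$ and all entries of $i$ are at least $-D-\epsilon$. Under the first condition, targets for $r$ are at least $-\epsilon/2$ and all targets of $i$ are at least $-D-\epsilon/2$. So $Z_i$ is absorbing.

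From any configuration, a plan of bounded cost reaches $Z_i$: player $i$ plays $r$ for enough sweeps, and then does the same with each other action. The process enters $Z_i$ at most once, so the entry periods have infinite exponent. By \eqref{eq:plan}, so do the periods outside $Z_i$. Take the intersection over $i$.
\end{proof}

We may therefore assume these lower bounds along any plan. The next lemma is the main counting step. Let $U_i(r,y)$ be the set of periods in which player $i$ plays $r$ and $Y_i^t\le y$.

\begin{lemma}\label{lem:balance}
Let $E$ be a set such that membership of $t$ is known at the start of period $t$. Suppose that $v_i^t\le\ell$ and $\bar Q_i^t(s_i^t,r)\le\ell'$ for all $t\in E$. For every $\epsilon>0$ there is $y\le\ell'+\epsilon$ such that
\[
W(U_i(r,y))+y\le W(E)+\ell+2\epsilon .
\]
\end{lemma}

\begin{proof}
Assume $W(E)<\infty$. Split $E$ according to which of the intervals $(x-\epsilon,x]$, with $x\in\{\ell',\ell'-\epsilon,\ldots\}$, contains $\bar Q_i^t(s_i^t,r)$. There are finitely many nonempty parts, so one of them has exponent $W(E)$. On that part the gap of $r$ is at most $\ell-x+\epsilon$. Let $F$ be the set of periods in which $i$ plays $r$ and the entry in use is at most $x$ before the update. By \eqref{eq:plan},
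\[
W(F)\le W(E)+\ell-x+\epsilon .
\]

Put $y:=x+\epsilon$ and $\Phi^t:=\sum_{s_i\in S_i}[y-\bar Q_i^t(s_i,r)]^+$. This quantity lies in a fixed interval $[0,C]$. It can increase only in periods of $U_i(r,y)$, and it decreases by at least $\alpha_i\epsilon$ in each period of $F\setminus U_i(r,y)$. Therefore
\[
\alpha_i\epsilon\,|F\setminus U_i(r,y)|\le C\bigl(|U_i(r,y)|+1\bigr).
\]
The counting rule gives $W(U_i(r,y))\le W(F)$, which proves the claim.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:low}.}
We show first that the war profile $m$ is rare, and then that low values would make it frequent.

\medskip\noindent\textit{1. Wars are rare.} We claim that
\begin{equation}\label{eq:war}
W(m)\ge g-2nD .
\end{equation}
Assume $g>0$, since otherwise this is trivial. Let $a^*$ attain $g$. Because $f_i(m)\le0$, we have $a^*\neq m$. Fix $\epsilon\in(0,g/3)$. Let $Z$ be the set of configurations in which the previous profile is $a^*$ and, for every $i$, the $a_i^*$-entries are at least $g-\epsilon$ and all other entries are at most $2\epsilon$.

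After each play of $m$, consider the following plan.
\begin{itemize}
\item The players take turns. While the others hold $m_{-j}$, player $j$ plays greedily until all of $j$'s entries are at most $\epsilon$, which is possible by Lemma~\ref{lem:sweep}(a). Player $j$ then returns to $m_j$, at cost at most $D+2\epsilon$ by Lemma~\ref{lem:floor}.
\item All players hold $m$ until all entries are at most $2\epsilon$, by Lemma~\ref{lem:sweep}(c).
\item All players move to $a^*$, at cost at most $D+3\epsilon$ each. They hold $a^*$ until the process is in $Z$, by Lemma~\ref{lem:sweep}(b).
\end{itemize}
By \eqref{eq:plan}, the periods in which the process enters $Z$ have exponent at most $W(m)+2n(D+3\epsilon)$.

By Lemma~\ref{lem:sweep}, the process stays in $Z$ as long as $a^*$ is played. Leaving $Z$ thus requires a switch with gap at least $g-3\epsilon$. The process enters $Z$ at most once more than it leaves. The counting and switching rules give $g-3\epsilon\le W(m)+2n(D+3\epsilon)$, and \eqref{eq:war} follows as $\epsilon\to0$.

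\medskip\noindent\textit{2. Games with vetoes.} By Lemma~\ref{lem:floor} we may assume $\ell\ge0$. In a period of $L(\ell)$, let a player $i$ with $v_i^t\le\ell$ move to $m_i$, at cost at most $\ell+D+\epsilon$, and hold it. Every other player $j$ now has $f_j\le0$. One after another, these players play greedily until their entries are at most $\epsilon$ and then move to $m_j$, at cost at most $D+2\epsilon$. Letting $\epsilon\to0$ gives
\[
W(m)\le W(L(\ell))+\ell+nD .
\]
Together with \eqref{eq:war}, this proves the proposition with $K=3nD$.

\medskip\noindent\textit{3. Low values come from aggressive play.} From now on $\delta_i\ge1/2$ for all $i$. We first convert low targets into low values. If $\bar V_i^t(s_i^{t+1})\le\ell$, then $t\in L(\ell)$ when $s_i^{t+1}=s_i^t$, and $t+1\in L(\ell)$ otherwise. If $Y_i^t\le y$, then \eqref{eq:target} gives
\begin{equation}\label{eq:next}
\bar V_i^t(s_i^{t+1})\le y+\frac{1-\delta_i}{\delta_i}\bigl(y-f_i(a^t)\bigr).
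\end{equation}
For $y\le g\le\max_af_i(a)$, the last term is at most $R$. Hence
\begin{equation}\label{eq:UL}
W(L(y+R))\le W(U_i(r,y))\qquad\text{for } y\le g .
\end{equation}

Let $0=b_0<b_1<\dots<b_H=g$ be the distinct values of $\min\{B_i(a_{-i}),g\}$ over all $i$ and $a$. Note that $H\le n|A|$. Define
\[
c_h:=\inf_{\ell\le b_h-R}\bigl[W(L(\ell))+\ell\bigr],\qquad
w_h:=\min\bigl\{W(a):\ \min_iB_i(a_{-i})\le b_h\bigr\}.
\]
By Lemma~\ref{lem:floor}, $c_h\ge0$ and $c_0=\infty$. We claim that, for $h<H$,
\begin{equation}\label{eq:descent}
c_{h+1}\ge\min\{c_h-R,\ w_h+b_h-2R\}.
\end{equation}

Assume $c_{h+1}<\infty$. Let $\sigma:=\min_i(1-\delta_i)R/2$ and $0<\epsilon<\sigma/3$. Choose $\ell\le b_{h+1}-R$ and a player $i$ such that
\[
W(\{t:v_i^t\le\ell\})+\ell\le c_{h+1}+\epsilon .
\]
The set of $x\in A_{-i}$ with $B_i(x)>b_h$ is nonempty, because $b_h<g$. By Assumption~\ref{as:order}(i), it has an element that is worst for $i$. Let $r$ be a best response to that element. Then
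\begin{equation}\label{eq:safe}
f_i(r,x)\ge b_{h+1}\qquad\text{whenever }B_i(x)>b_h .
\end{equation}
Lemma~\ref{lem:balance}, with $\ell'=\ell$, gives $y\le\ell+\epsilon$ such that
\begin{equation}\label{eq:y}
W(U_i(r,y))+y\le c_{h+1}+3\epsilon .
\end{equation}
Split $U_i(r,y)$ into the set $U'$ on which $B_i(a_{-i}^t)>b_h$ and its complement $U''$.

On $U'$, \eqref{eq:safe} gives $f_i(a^t)\ge b_{h+1}\ge y+R/2$. By \eqref{eq:next}, $\bar V_i^t(s_i^{t+1})\le y-\sigma$. Since $y-\sigma\le b_{h+1}-R$, the definition of $c_{h+1}$ yields
\[
W(U')+y\ge W(L(y-\sigma))+y\ge c_{h+1}+\sigma>c_{h+1}+3\epsilon .
\]
By \eqref{eq:y}, we must have $W(U_i(r,y))=W(U'')$. Every profile played in $U''$ has $B_i(a_{-i})\le b_h$, so $W(U_i(r,y))\ge w_h$.

If $y\ge b_h-2R$, then \eqref{eq:y} gives $c_{h+1}+3\epsilon\ge w_h+b_h-2R$. Otherwise $y+R\le b_h-R$, and \eqref{eq:UL} and \eqref{eq:y} give $c_{h+1}+3\epsilon\ge c_h-R$. Letting $\epsilon\to0$ proves \eqref{eq:descent}.

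\medskip\noindent\textit{4. Aggressive play spreads.} We claim that
\begin{equation}\label{eq:spread}
w_h+b_h\ge\min\{c_h,W(m)\}-5nR .
\end{equation}
We first show that every profile $a$ and player $j$ with $B_j(a_{-j})\le b_h+R$ satisfy
\begin{equation}\label{eq:one}
\min\{c_h-b_h,\ W(m_j,a_{-j})\}\le W(a)+5R .
\end{equation}
Let $E$ be the set of periods with $a_{-j}^{t-1}=a_{-j}$ and $v_j^t\le b_h+2R$. After a play of $a$, let the others hold while $j$ plays greedily. By Lemma~\ref{lem:sweep}(a), this free plan reaches $E$, so $W(E)\le W(a)$. Split $E$ according to whether $\bar Q_j^t(s_j^t,m_j)>b_h-3R$. One of the two parts has exponent $W(E)$.

On the part where the inequality holds, the gap of $m_j$ is at most $5R$. If this part has exponent $W(E)$, letting $j$ play $m_j$ while the others hold gives $W(m_j,a_{-j})\le W(a)+5R$.

Otherwise apply Lemma~\ref{lem:balance} to the other part, with $\epsilon=R$. It gives $y\le b_h-2R$ such that
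\[
W(U_j(m_j,y))+y\le W(a)+b_h+4R .
\]
By \eqref{eq:UL}, $c_h\le W(L(y+R))+y+R\le W(a)+b_h+5R$. This proves \eqref{eq:one}.

Now take $a$ and $i$ with $W(a)=w_h$ and $B_i(a_{-i})\le b_h$. Replace the coordinates of $a$ by those of $m$ one at a time, starting with $i$. The hypothesis of \eqref{eq:one} holds at the first replacement. When a later coordinate $j$ is replaced, Assumption~\ref{as:order}(ii) bounds $j$'s best-response value by
\[
B_j(m_i,a_{-ij})\le B_i(a_{-i})+\Delta\le b_h+R ,
\]
so the hypothesis holds again. Applying \eqref{eq:one} $n$ times gives $\min\{c_h-b_h,W(m)\}\le w_h+5nR$. Since $b_h\ge0$, this implies \eqref{eq:spread}.

\medskip\noindent\textit{5. Induction over levels.} Combining \eqref{eq:descent} and \eqref{eq:spread} gives
\[
c_{h+1}\ge\min\{c_h,W(m)\}-(5n+2)R .
\]
Using $c_0=\infty$, \eqref{eq:war}, and $2D\le R$, we obtain
\[
c_H\ge g-nR-n|A|(5n+2)R\ge g-7n^2|A|R=g-K .
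\]
This proves the proposition for $\ell\le g-R$. For larger $\ell$ it is trivial, because $K\ge R$. \hfill$\square$

\section{Proof of Proposition~\ref{prop:play}}\label{app:play}

The idea is that if player $i$'s value could not fall to $f_i(a)$, then $i$ would drop the action $a_i$ for a long time, and $a$ would be rare.

Fix $i$ and write $a=(z,x^0)$, with $z\in A_i$. For $x,x'\in A_{-i}$, write $x'\preceq x$ if $f_i(\cdot,x')\le f_i(\cdot,x)$, and write $\prec$ for the strict part of this relation. By Assumption~\ref{as:order}(i), the relation is complete.

\medskip\noindent\textit{1. The worst frequent profile.} A \emph{spell} starts at a play of $a$ and ends just before the next one. Let $E_x$ be the set of periods in which the opponents play $x$ for the first time in the current spell. Then $W(E_{x^0})=W(a)=0$. Choose $x$ minimal for $\preceq$ among the profiles with $W(E_x)=0$. Since $x\preceq x^0$, we have $f_i(z,x)\le f_i(a)$.

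Choose $\gamma>0$ so small that $W(E_{x'})\ge2\gamma$ for all $x'\prec x$, and that
\begin{equation}\label{eq:gamma}
(1-\delta_i)\bigl[f_i(r,x)-f_i(z,x)\bigr]\ge4\gamma\qquad\text{whenever } f_i(r,x)>f_i(z,x).
\end{equation}
It suffices to treat $\epsilon\le\gamma/2$.

\medskip\noindent\textit{2. A free plan.} After each period of $E_x$, let the opponents hold $x$. Player $i$ keeps a candidate $r$, initially the action just played. Player $i$ holds $r$ for the sweeps required by Lemma~\ref{lem:sweep}(b), and then plays greedily for the sweeps required by Lemma~\ref{lem:sweep}(a), both with $b=f_i(r,x)$. If an action $r'$ with $f_i(r',x)>f_i(r,x)$ is played in the greedy phase, it becomes the candidate and the procedure restarts.

There are fewer than $|A_i|$ restarts, and the plan is free. It ends with a candidate $r$ and a number $\beta:=f_i(r,x)$ such that
\begin{equation}\label{eq:settled}
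\text{all entries of $i$ are at most }\beta+\epsilon,\qquad\text{all $r$-entries are at least }\beta-\epsilon .
\end{equation}
The periods of $E_x$ after which this plan is followed have exponent zero. Divide them into three classes according to the outcome:
\begin{enumerate}
\item[(A)] $\beta\le f_i(z,x)$;
\item[(B)] $\beta>f_i(z,x)$, and all $z$-entries are at most $\beta-\gamma$;
\item[(C)] $\beta>f_i(z,x)$, and some $z$-entry exceeds $\beta-\gamma$.
\end{enumerate}
At least one class has exponent zero. In class (A), the plan ends with $v_i^t\le f_i(a)+\epsilon$, which is the desired conclusion. It remains to show that (B) and (C) have positive exponent.

\medskip\noindent\textit{3. Dropping the action.} Say that $z$ is \emph{dropped with margin $\gamma'>0$} if player $i$'s previous action is not $z$, all $r$-entries are at least $\beta-\epsilon$, and all $z$-entries are at most $\beta-\epsilon-\gamma'$. We extend the plan, with the opponents still holding $x$.

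In class (B), one more greedy period drops $z$ with margin $\gamma/2$, at no cost.

In class (C), player $i$ holds while the state is steered until $i$ first observes a state whose $z$-entry exceeded $\beta-\gamma$. That entry is unchanged on arrival. The held action earns at most $\beta$ against $x$, so \eqref{eq:settled} is preserved by Lemma~\ref{lem:sweep}. Player $i$ now plays $z$, at cost at most $\gamma+\epsilon\le3\gamma/2$, and holds it. By Lemma~\ref{lem:sweep}(c) and \eqref{eq:gamma}, all $z$-entries fall to at most
\[
(1-\delta_i)f_i(z,x)+\delta_i(\beta+\epsilon)+\epsilon\le\beta-4\gamma+2\epsilon\le\beta-3\gamma .
\]
One more greedy period then drops $z$ with margin $2\gamma$.

\medskip\noindent\textit{4. Dropping is rare.} Let $F\subseteq E_x$ be a set of periods after which a plan of length at most $N$ is followed and drops $z$ with margin $\gamma'\le2\gamma$. We claim that $W(F)\ge\gamma'$.

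Let $G$ consist of the sets $E_{x'}$ with $x'\prec x$, together with the periods in which $i$ switches to an action with gap at least $\gamma'$. The choice of $\gamma$ and the switching rule give $W(G)\ge\gamma'$.

After $z$ is dropped, its entries do not change until it is played again. The $r$-entries stay at least $\beta-\epsilon$ until the opponents play some $x'\prec x$, because every other profile $x'$ has $f_i(r,x')\ge\beta$. So $a$ cannot be played again without such a profile or a switch with gap at least $\gamma'$. If $a$ is played again, there is therefore a period of $G$ in the spell in which the plan ends or at the start of the next spell. Charge the period of $F$ to it.

Each spell contains at most one period of $E_x$, and a plan ends at most $N$ spells later. Thus each period of $G$ is charged at most $N+2$ times, and at most $N+1$ periods of $F$ are left uncharged. Hence $|F|\le(N+2)(|G|+1)$, and the claim follows from the counting rule.

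If class (B) had exponent zero, its extended plan would give a set $F$ with $W(F)=0$ and margin $\gamma/2$. If class (C) had exponent zero, its extended plan would give a set $F$ with $W(F)\le3\gamma/2$ and margin $2\gamma$. Both contradict the claim. \hfill$\square$

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix $a\notin A^*$, a player $i$, and $\epsilon>0$ with $f_i(a)+\epsilon<g-K$. Proposition~\ref{prop:low} gives $W(L(f_i(a)+\epsilon))>0$. By Proposition~\ref{prop:play},
\begin{equation}\label{eq:positive}
W(a)>0\qquad\text{for every sequence of runs.}
\end{equation}
Fix the initial configuration, and let $M$ bound the normalized tables at all times.

\medskip\noindent\textit{1. Constant temperature.} Let $\pi(\tau)$ be the supremum, over configurations with tables bounded by $M$, of the expected frequency of $a$ during the next $\lceil e^{1/\tau^2}\rceil$ periods. If $\liminf_{\tau\to0}[-\tau\log\pi(\tau)]$ were zero, we could choose a sequence of runs with $W(a)=0$, contrary to \eqref{eq:positive}. So there is $\kappa_a>0$ such that $\pi(\tau)\le e^{-\kappa_a/\tau}$ for all small $\tau$.

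Divide time into blocks of length $\lceil e^{1/\tau^2}\rceil$. Given the past, the expected frequency of $a$ in each block is at most $\pi(\tau)$. By the strong law for bounded martingale differences, the upper long-run frequency of $a$ is almost surely at most $\pi(\tau)$. Summing over $a\notin A^*$ proves part (i) for any positive $\kappa<\min_a\kappa_a$.

\medskip\noindent\textit{2. Slow cooling.} Let block $k$ consist of the $2k+1$ periods $t$ with $k^2\le t<(k+1)^2$, and put $\bar\tau_k:=\tau_{k^2}$. By the conditions on the schedule, these blocks form a sequence of runs for any choice of starting configurations with tables bounded by $M$. The same is true of any subsequence of blocks. Let $\pi_k$ be the supremum, over such configurations, of the expected frequency of $a$ in block $k$. By \eqref{eq:positive}, $\pi_k\to0$.

Let $X_k\le2k+1$ count the plays of $a$ in block $k$. Its conditional expectation given the earlier blocks is at most $(2k+1)\pi_k$. Since $\sum_k(2k+1)^2/k^4<\infty$, the martingale strong law gives
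\[
\sum_{j\le k}X_j\le\sum_{j\le k}(2j+1)\pi_j+o(k^2)=o(k^2)\qquad\text{almost surely.}
\]
Thus every $a\notin A^*$ has limiting frequency zero, which proves part (ii). \hfill$\square$

\begin{thebibliography}{99}

\bibitem{WK2008}
L.~Waltman and U.~Kaymak, ``Q-learning agents in a Cournot oligopoly model,'' \emph{Journal of Economic Dynamics and Control}, vol.~32, no.~10, pp.~3275--3293, 2008.

\bibitem{Calvano}
E.~Calvano, G.~Calzolari, V.~Denicol\`o, and S.~Pastorello, ``Artificial intelligence, algorithmic pricing, and collusion,'' \emph{American Economic Review}, vol.~110, no.~10, pp.~3267--3297, 2020.

\bibitem{Klein}
T.~Klein, ``Autonomous algorithmic collusion: Q-learning under sequential pricing,'' \emph{The RAND Journal of Economics}, vol.~52, no.~3, pp.~538--558, 2021.

\bibitem{WangWu}
H.~Wang and M.~Wu, ``How learning selects equilibria and when it leads to collusion,'' 2026, arXiv:2610.36306.

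\bibitem{Watkins}
C.~J. C.~H. Watkins and P.~Dayan, ``Q-learning,'' \emph{Machine Learning}, vol.~8, pp.~279--292, 1992.

\bibitem{Kalai}
E.~Kalai, ``Proportional solutions to bargaining situations: Interpersonal utility comparisons,'' \emph{Econometrica}, vol.~45, no.~7, pp.~1623--1630, 1977.

\bibitem{WK2007}
L.~Waltman and U.~Kaymak, ``A theoretical analysis of cooperative behavior in multi-agent Q-learning,'' in \emph{IEEE International Symposium on Approximate Dynamic Programming and Reinforcement Learning}, 2007.

\bibitem{Dolgopolov}
A.~Dolgopolov, ``Reinforcement learning in a prisoner's dilemma,'' \emph{Games and Economic Behavior}, vol.~144, pp.~84--103, 2024.

\bibitem{XuZhao}
Z.~Xu and W.~Zhao, ``Memoryless algorithmic collusion: Sure to fail, slow to fall,'' arXiv:2409.01147, revised August 2026.

\bibitem{LiuXuZhao}
H.~Liu, Z.~Xu, and W.~Zhao, ``Memory-based algorithmic collusion,'' 2026, arXiv:2612.18408.

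\bibitem{Bertrand}
Q.~Bertrand, J.~A. Duque, E.~Calvano, and G.~Gidel, ``Self-play Q-learners can provably collude in the iterated prisoner's dilemma,'' in \emph{International Conference on Machine Learning}, 2025.

\bibitem{Banchio}
M.~Banchio and G.~Mantegazza, ``Artificial intelligence and spontaneous collusion,'' 2022, arXiv:2202.05946.

\bibitem{Askenazi}
G.~Askenazi-Golan, D.~Mergoni~Cecchelli, E.~Plumb, and C.~Possnig, ``The bounds of algorithmic collusion: Q-learning, gradient learning, and the folk theorem,'' arXiv:2411.12725, version 2, 2026.

\bibitem{Cartea}
\'A.~Cartea, P.~Chang, J.~Penalva, and H.~Waldon, ``Algorithmic collusion and a folk theorem from learning with bounded rationality,'' \emph{Games and Economic Behavior}, vol.~157, pp.~1--21, 2026.

\bibitem{Karandikar}
R.~Karandikar, D.~Mookherjee, D.~Ray, and F.~Vega-Redondo, ``Evolving aspirations and cooperation,'' \emph{Journal of Economic Theory}, vol.~80, no.~2, pp.~292--331, 1998.

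\bibitem{Pradelski}
B.~S.~R. Pradelski and H.~P. Young, ``Learning efficient Nash equilibria in distributed systems,'' \emph{Games and Economic Behavior}, vol.~75, pp.~882--897, 2012.

\bibitem{MYP}
J.~R. Marden, H.~P. Young, and L.~Y. Pao, ``Achieving Pareto optimality through distributed learning,'' \emph{SIAM Journal on Control and Optimization}, vol.~52, no.~5, pp.~2753--2770, 2014.

\bibitem{Jindani}
S.~Jindani, ``Learning efficient equilibria in repeated games,'' \emph{Journal of Economic Theory}, vol.~205, p.~105551, 2022.

\bibitem{Denrell}
J.~Denrell and J.~G. March, ``Adaptation as information restriction: The hot stove effect,'' \emph{Organization Science}, vol.~12, no.~5, pp.~523--538, 2001.

\bibitem{Calvo}
G.~A. Calvo, ``Staggered prices in a utility-maximizing framework,'' \emph{Journal of Monetary Economics}, vol.~12, no.~3, pp.~383--398, 1983.

\bibitem{Machado}
M.~C. Machado, M.~G. Bellemare, E.~Talvitie, J.~Veness, M.~Hausknecht, and M.~Bowling, ``Revisiting the Arcade Learning Environment: Evaluation protocols and open problems for general agents,'' \emph{Journal of Artificial Intelligence Research}, vol.~61, pp.~523--562, 2018.

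\bibitem{Young}
H.~P. Young, ``The evolution of conventions,'' \emph{Econometrica}, vol.~61, no.~1, pp.~57--84, 1993.

\bibitem{Ellison}
G.~Ellison, ``Basins of attraction, long-run stochastic stability, and the speed of step-by-step evolution,'' \emph{Review of Economic Studies}, vol.~67, no.~1, pp.~17--45, 2000.

\end{thebibliography}

\end{document}
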